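\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\mathrm{MST}}

\title{Topology Control by Trimming Trees:\\ A Short Proof of a Local Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damian, Pandit and Pemmaraju showed that a $d$-dimensional $\alpha$-quasi unit ball graph can compute, in $O(\log n\cdot\log^* n)$ rounds, a $(1+\eps)$-spanner of itself with constant degree and with weight within a constant factor of its minimum spanning tree. We give a short proof of this theorem. The algorithm needs no coordinates, sends short messages, and finishes $O(1)$ rounds after computing one maximal independent set, so it takes $O(\log^* n)$ rounds in all. The hard part of earlier proofs is the weight bound, which they import from long analyses of greedy spanners. We prove it from first principles in about a page, by repeatedly shortening a single tree.
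\end{abstract}

\section{Introduction}

A spanning subgraph $G'$ of an edge-weighted graph $G$ is a \emph{$t$-spanner} if distances in $G'$ are at most $t$ times the corresponding distances in $G$. It suffices to check this for the two endpoints of each edge of $G$. This paper concerns the distributed construction of spanners of wireless networks that have stretch $t$ close to $1$, bounded degree and small total weight.

\subsection{Network model}

We use the model of \cite{DPP}. The $n$ nodes of a \emph{$d$-dimensional $\alpha$-quasi unit ball graph} ($\alpha$-UBG) $G=(V,E)$ are distinct points of $\R^d$. Pairs at distance at most $\alpha$ are adjacent, pairs at distance more than $1$ are not, and the other pairs are arbitrary. The weight of an edge $uv$ is its Euclidean length $|uv|$. We assume that $G$ is connected; otherwise everything applies to each component.

Nodes have distinct $O(\log n)$-bit identifiers. Each node knows $n$, the fixed parameters, and its incident edges with their lengths. It does not know any coordinates. In each synchronous round a node may do a polynomial amount of exact computation and send one $O(\log n)$-bit message to each neighbor. As usual for weighted networks, an edge weight fits in a message. Outside the independent set routine, our messages hold only identifiers and edge weights.

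\subsection{The result}

Write $w(\cdot)$ for total length, $\Delta(\cdot)$ for maximum degree, and $\MST(\cdot)$ for a minimum spanning tree. Hidden constants depend only on $\eps$, $\alpha$ and $d$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$, $0<\alpha\le1$ and $d\ge2$. There is a deterministic distributed algorithm that, on every $n$-node $d$-dimensional $\alpha$-UBG $G$, computes in $O(\log^* n)$ rounds a $(1+\eps)$-spanner $G'$ of $G$ with $\Delta(G')=O(1)$ and $w(G')=O(w(\MST(G)))$.
\end{theorem}

The main theorem of \cite{DPP} is this statement with $O(\log n\cdot\log^* n)$ rounds. Like that paper, we quote a maximal independent set (MIS) algorithm. We quote nothing about spanners. The only geometric tool is the volume bound:
\begin{quote}
\emph{Packing.} A ball of radius $R$ in $\R^k$ contains at most $(1+2R/s)^k$ points whose pairwise distances exceed $s$.
\end{quote}

\subsection{Topology control}

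Topology control asks the nodes of a wireless network to keep few, short links without lengthening routes by much. The solution in \cite{DPP} simulates a relaxed greedy algorithm in $O(\log n)$ phases. Each phase builds a cluster cover and a cluster graph, answers approximate distance queries, and deletes redundant edges. A case analysis then verifies the \emph{leapfrog property} for the output, and a quoted theorem converts this property into the weight bound.

Later algorithms are simpler. For nodes in the plane that know their coordinates, Damian and Pemmaraju \cite{DP} run the greedy algorithm in overlapping cliques and add a few long edges, in $O(1)$ rounds. For unit ball graphs ($\alpha=1$) in doubling metrics, Eppstein and Khodabandeh \cite{EK} compute an MIS and combine spanners built around its members. They obtain $O(\log^* n)$ rounds, also with short messages. Our algorithm follows the outline of these two papers. Both of them, however, take the weight bound for greedy-type spanners as a black box.

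\subsection{Spanners in computational geometry}

The algorithm inside that black box is the following \cite{ADDJS}.

\begin{center}
\begin{minipage}{0.9\linewidth}
\hrule\smallskip
Algorithm {\tt GREEDY}$(P,t)$
\smallskip\hrule\smallskip
1. Start with the graph $H$ on the point set $P$ that has no edges.\\
2. Examine the pairs $uv$ of $P$ in order of nondecreasing length. Add $uv$ to $H$ unless $H$ already has a $uv$-path of length at most $t|uv|$.\\
3. Output $H$.
\smallskip\hrule
\end{minipage}
\end{center}

The output is clearly a $t$-spanner of the complete Euclidean graph on $P$. That its weight is $O(w(\MST(P)))$ was first shown through the leapfrog property \cite{DHN,DNS}; the full argument fills a sixty-page chapter of \cite{NS}. Gottlieb \cite{Got} constructed light spanners in doubling metrics. Borradaile, Le and Wulff-Nilsen \cite{BLW}, building on \cite{CW}, then gave the simplest proof of the greedy bound that we know of. It maintains a hierarchy of clusters, forms each level in four phases, and checks a credit invariant for each kind of cluster. Recent work still uses it as a black box \cite{BCF}. Le and Solomon \cite{LS} obtained a nearly optimal dependence on $\eps$, which we do not attempt.

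\subsection{Summary of contributions}

\begin{enumerate}
\item The main contribution is a direct proof of the greedy weight bound (Lemmas \ref{lem:shorten} and \ref{lem:light}). Consider a tree that passes close to every point, where ``close'' is measured at scale $r$, and a greedy edge of length about $r$. If the tree does not branch near the edge, then the edge can replace a longer piece of the tree. If it does branch there, then it has an extra leaf, which can be trimmed. In both cases the tree loses length $\Omega(r)$ on the way to a coarser scale, and over all scales it cannot lose more than it started with.

Exchange arguments against a short tree go back to \cite{DHN,DNS}. Working scale by scale, and treating the branching and path-like parts of a tree separately, are ideas from \cite{CW,BLW}. Shortest connected sets that pass near a given set are studied in analysis as maximum distance minimizers \cite{PS}. What is new here, to our knowledge, is the use of the length of such a tree as the potential. This removes the cluster hierarchy and the credits.

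\item We give the rest of the proof in full for $\alpha$-UBGs. Standard trilateration lets a node learn all distances inside a clique in $O(d)$ rounds, so the algorithm needs no modification to work with short messages.
\end{enumerate}

\section{Sequential Algorithm}\label{sec:seq}

We may assume $\eps\le1$. Put $t=1+\eps\le2$ and $\rho=\eps\alpha/48$.

The algorithm starts from a set $N\subseteq V$ of \emph{centers} such that
\begin{equation}\label{eq:net}
\text{every node is within $\rho$ of a center, and distinct centers are more than $\rho/4$ apart.}
\end{equation}
By packing, a ball of radius $2$ contains $O(1)$ centers. Each node joins its nearest center, with ties broken by identifier. The nodes that join $c$ form the \emph{cluster} $C_c$. The output $G'$ consists of the edges chosen in the next two subsections.

\subsection{Processing Short Edges}

For each center $c$ let $B_c=\{v\in V:|cv|\le\alpha/2\}$. This set contains $C_c$ and is a clique of $G$. We put into $G'$ all edges of $H_c={\tt GREEDY}(B_c,t)$.

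The next two lemmas record standard facts about $H={\tt GREEDY}(P,t)$ for a finite set $P\subset\R^d$.

\begin{lemma}\label{lem:basic}
(i) $H$ contains a minimum spanning tree of $P$.
(ii) If $e=uv$ is an edge of $H$, every other $uv$-path in $H$ is longer than $t|e|$.
\end{lemma}

\begin{proof}
(i) Run Kruskal's algorithm on the pairs in the same order. It accepts $uv$ only if no path of earlier pairs joins $u$ to $v$, and then {\tt GREEDY} accepts $uv$ too.

(ii) The path and $e$ form a cycle $\Gamma$. Let $f$ be the edge of $\Gamma$ that was added last. Then $|f|\ge|e|$, so $w(\Gamma)-|e|\ge w(\Gamma)-|f|>t|f|\ge t|e|$.
\end{proof}

\begin{lemma}\label{lem:sparse}
(i) $\Delta(H)\le(1+4/\eps)^d$.
(ii) For every $r>0$, a ball of radius $8r$ contains at most $\kappa=(1+96/\eps)^{2d}$ edges of $H$ of length at least $r$.
\end{lemma}

\begin{proof}
Let $uv$ and $u'v'$ be distinct edges of $H$, where $u'v'$ was added first, so that $|u'v'|\le|uv|$. Then
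\begin{equation}\label{eq:two}
t|uv|<t|uu'|+|u'v'|+t|v'v|.
\end{equation}
This is trivial if $|uu'|\ge|uv|$ or $|v'v|\ge|uv|$. Otherwise the pairs $uu'$ and $v'v$ were already joined by paths of stretch at most $t$ when $uv$ was examined, and \eqref{eq:two} holds because $uv$ was added.

(i) Take $u'=u$, and let $\theta$ be the distance between the unit vectors pointing from $u$ to $v$ and to $v'$. The point of the segment $uv$ at distance $|uv'|$ from $u$ is at distance $\theta|uv'|$ from $v'$. Hence $|v'v|\le|uv|-(1-\theta)|uv'|$. Substituting in \eqref{eq:two} gives $t(1-\theta)<1$, so $\theta>\eps/2$. Apply packing to the unit vectors of the edges at $u$.

(ii) If $|uv|\ge r$, then \eqref{eq:two} gives $\eps r\le t|uv|-|u'v'|<2(|uu'|+|vv'|)$. So the edges in question, viewed as points $(u,v)\in\R^{2d}$, are more than $\eps r/4$ apart. They lie in a ball of radius $12r$, and packing applies.
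\end{proof}

\subsection{Processing Long Edges}

For every two clusters that are joined by an edge of $G$, we put one such edge, chosen arbitrarily, into $G'$. Call these edges \emph{links}. The centers of two linked clusters are at most $1+2\rho\le2$ apart, so each cluster is incident to $O(1)$ links.

\subsection{The Three Desired Properties}

\begin{theorem}\label{thm:stretch}
$G'$ is a $t$-spanner of $G$.
\end{theorem}

\begin{proof}
Let $xy\in E$, with $x\in C_a$ and $y\in C_b$. If $|xy|\le\alpha/4$, then $x,y\in B_a$, and $H_a$ contains the required path. Otherwise $|xy|>2\rho$, so $a\ne b$ and there is a link $uv$ with $u\in C_a$ and $v\in C_b$. Both $|xu|$ and $|vy|$ are at most $2\rho$. Go from $x$ to $u$ in $H_a$, cross the link, and go from $v$ to $y$ in $H_b$. The length of this route is at most
\[
2t\rho+(|xy|+4\rho)+2t\rho\le|xy|+12\rho=|xy|+\eps\alpha/4<t|xy|.\qedhere
\]
\end{proof}

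\begin{theorem}\label{thm:degree}
$\Delta(G')=O(1)$.
\end{theorem}

\begin{proof}
A node lies in $O(1)$ sets $B_c$, has degree $O(1)$ in each $H_c$ by Lemma \ref{lem:sparse}(i), and is incident to $O(1)$ links.
\end{proof}

We turn to the weight, beginning with a single greedy spanner $H={\tt GREEDY}(P,t)$. Let $M\subseteq H$ be a minimum spanning tree of $P$, and set
\[
\delta=\eps/9,\qquad q=\lceil\log_2(4/\delta)\rceil,\qquad K=2^q .
\]
Regard each edge of $H$ as an interval of its own length, with different edges meeting only at common endpoints. \emph{Through the end of Lemma \ref{lem:light}, distances are measured along $H$ unless they are called Euclidean.} A \emph{subtree} of $H$ is a connected, acyclic union of finitely many closed subintervals of edges. It may stop in the middle of an edge, and it may be a single point. Its \emph{leaves} are its points of degree $1$, and its \emph{branch points} are those of degree at least $3$.

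For $r>0$, call a subtree $T$ an \emph{$r$-skeleton} if
\begin{itemize}
\item[(a)] every point of $P$ is within distance $\delta r$ of $T$, and
\item[(b)] $T$ avoids the interior of every edge of $H\setminus M$ of length at least $r$.
\end{itemize}
Let $E_r$ be the set of edges of $H\setminus M$ whose length lies in $[r,2r)$.

\begin{lemma}\label{lem:shorten}
For every $r$-skeleton $T$ there is a $Kr$-skeleton of length at most $w(T)-\delta r|E_r|/\kappa$.
\end{lemma}

\begin{proof}
Fix an endpoint $u_e$ of each $e\in E_r$. Choose a maximal set $A\subseteq E_r$ whose points $u_e$ have pairwise Euclidean distances greater than $6r$. Every edge of $E_r$ lies in the Euclidean ball of radius $8r$ around some $u_e$ with $e\in A$. So $|A|\ge|E_r|/\kappa$ by Lemma \ref{lem:sparse}(ii). For $e\in A$, let $D_e$ be the closed ball of radius $3r$ around $u_e$ in $H$. These balls are pairwise disjoint. We shorten $T$ by $\delta r|A|$ in two steps.

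\medskip\noindent\textbf{Trimming.}
Root $T$ at any point. Slide every point of $T$ a distance $\delta r$ along $T$ toward the root, stopping at the root if it is reached. The image is a subtree $T_1\subseteq T$, and every point of $P$ is within $2\delta r$ of $T_1$.

Let $\ell$ be the number of leaves of $T_1$ other than the root. Below each such leaf, $T$ has a path of length $\delta r$ that was removed, and these paths are disjoint. Hence
\[
w(T_1)\le w(T)-\delta r\ell .
\]
A rooted tree with $\ell$ non-root leaves has at most $\ell$ branch points. So for at least $|A|-\ell$ edges $e\in A$, the ball $D_e$ contains no branch point of $T_1$. Call these edges \emph{free}.

\medskip\noindent\textbf{Exchanging.}
We handle the free edges one at a time. Each will shorten the current tree by at least $\delta r$ and will change it only inside its own ball. Thus, when the turn of $e=uv$ comes, with $u=u_e$, the current tree $T'$ still agrees with $T_1$ on a neighborhood of $D_e$.

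Let $Q_u$ and $Q_v$ be shortest paths from $u$ and $v$ to $T_1$, ending at $u'$ and $v'$. Each has length at most $2\delta r$. They are disjoint, because $|uv|\ge r>4\delta r$. Neither enters an edge of $H\setminus M$ of length at least $r$: it is too short to cross such an edge, and by (b) it cannot end inside one. In particular, $Q_u$, $Q_v$ and $T_1$ all avoid the interior of $e$. Therefore
\[
R=Q_u\cup e\cup Q_v
\]
is a path in $D_e$ that meets $T'$ only at its ends $u'$ and $v'$, and $w(R)\le|e|+4\delta r$.

Let $Z$ be the path from $u'$ to $v'$ in $T'$. The walk along $Q_u$, $Z$ and $Q_v$ leads from $u$ to $v$ without using $e$. By Lemma \ref{lem:basic}(ii),
\[
w(Z)>t|e|-4\delta r\ge|e|+5\delta r .
\]
Let $S$ be the initial part of $Z$, starting at $u'$, of length $|e|+5\delta r$. All its points are within $|e|+7\delta r\le3r$ of $u$. So $S$ lies in $D_e$ and contains no branch point of $T'$.

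Now add $R$ to $T'$ and delete the interior of $S$. Adding $R$ creates exactly one cycle, $R\cup Z$. The deleted arc lies on this cycle and has nothing attached to it. The result is therefore a tree, and it is shorter than $T'$ by $w(S)-w(R)\ge\delta r$.

\medskip
The final tree has length at most $w(T)-\delta r\ell-\delta r(|A|-\ell)=w(T)-\delta r|A|$. It contains $u_e$ for every free edge $e$, and every point deleted from $T_1$ is within $3r$ of such a $u_e$. So every point of $P$ is within $2\delta r+3r\le4r\le\delta Kr$ of the final tree, which is (a) for $Kr$. All edges of $H\setminus M$ that it enters are shorter than $2r\le Kr$, which is (b).
\end{proof}

\begin{lemma}\label{lem:light}
$w(H)\le(1+2\kappa q/\delta)\,w(M)$.
\end{lemma}

\begin{proof}
Let $\Phi(r)$ be the infimum of the lengths of all $r$-skeletons. Since $M$ is an $r$-skeleton for every $r$, we have $0\le\Phi(r)\le w(M)$. Lemma \ref{lem:shorten} gives $r|E_r|\le(\kappa/\delta)(\Phi(r)-\Phi(Kr))$. Summing over $r=2^j$,
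\[
w(H)-w(M)\le\sum_{j\in\mathbb Z}2^{j+1}|E_{2^j}|
\le\frac{2\kappa}{\delta}\sum_{j\in\mathbb Z}\bigl(\Phi(2^j)-\Phi(2^{j+q})\bigr)
\le\frac{2\kappa q}{\delta}\,w(M),
\]
because the last sum telescopes within each residue class of $j$ modulo $q$.
\end{proof}

\begin{theorem}\label{thm:weight}
$w(G')=O(w(\MST(G)))$.
\end{theorem}

\begin{proof}
Put $W=w(\MST(G))$. If there is only one center $c$, then $V=B_c$ is a clique, $G'=H_c$, and Lemma \ref{lem:light} applies directly. Otherwise $W>\rho/4$ by \eqref{eq:net}. Walking around $\MST(G)$ gives a closed curve of length $2W$ through all nodes. Cut it into $\lceil2W/\rho\rceil=O(W)$ arcs of length at most $\rho$.

Call an arc and a center $c$ \emph{incident} if the arc contains a node of $B_c$. The centers incident to one arc lie in a ball of radius $\rho+\alpha/2$, so there are $O(W)$ incident pairs in total.

To connect $B_c$, take each arc incident to $c$, join the nodes of $B_c$ on it in their order along the arc, and join the first of them to $c$. This costs at most $\rho+\alpha/2\le1$ per incident pair. By Lemma \ref{lem:light},
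\[
\sum_{c\in N}w(H_c)=O\Bigl(\sum_{c\in N}w(\MST(B_c))\Bigr)=O(W).
\]
Every center is incident to some arc, so $|N|=O(W)$. Hence there are $O(W)$ links, and each has length at most $1$.
\end{proof}

\section{Distributed Algorithm}\label{sec:dist}

It remains to carry out the construction of Section \ref{sec:seq} in the network. Choosing the centers takes $O(\log^* n)$ rounds, and everything else takes $O(1)$.

\subsection{Distributed Choice of Centers}

We use the following result of Schneider and Wattenhofer \cite{SW}. Fix a polynomial $f$, and consider graphs in which, for all $h\ge1$, every independent set within $h$ hops of any one node has size at most $f(h)$. In such graphs an MIS can be computed deterministically in $O(\log^* n)$ rounds with $O(\log n)$-bit messages.

\begin{theorem}\label{thm:centers}
A set $N$ satisfying \eqref{eq:net}, and its clusters, can be computed in $O(\log^* n)$ rounds.
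\end{theorem}

\begin{proof}
The pairs at distance at most $\rho$ form a subgraph of $G$. By packing, it satisfies the hypothesis above with $f(h)=(1+2h)^d$. Any MIS of this subgraph satisfies \eqref{eq:net}. The centers then announce themselves, and each node tells all its neighbors which center it joins.
\end{proof}

\noindent\emph{Remark.} For the $O(\log n\cdot\log^* n)$ bound of \cite{DPP}, the classical $O(\log^* n)$-round MIS algorithm for graphs of constant degree \cite{GPS} is enough, by the radius-doubling idea of \cite{KMW}. Let $s=\lceil\log_2n\rceil$ and $\rho_j=2^{j-s}\rho/4$. Let $N_0$ consist of the nodes whose identifier is the smallest within distance $\rho_0$. These are more than $\rho_0$ apart, and following decreasing identifiers shows that every node is within $n\rho_0\le\rho/4$ of $N_0$. For $j=1,\dots,s$, let $N_j$ be an MIS of the graph on $N_{j-1}$ that joins nodes at distance at most $\rho_j$. By packing, this graph has degree at most $5^d$. The nodes of $N_s$ are more than $\rho/4$ apart, and every node is within $\rho/4+\sum_{j=1}^s\rho_j<\rho$ of $N_s$.

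\subsection{Distributed Processing of Short Edges}

\begin{theorem}\label{thm:short}
All the graphs $H_c$ can be computed in $O(1)$ rounds.
\end{theorem}

\begin{proof}
A center $c$ knows the set $B_c$ and the distances $|cv|$ for $v\in B_c$. It learns the remaining distances in $B_c$ as follows. Take $c$ as the origin. The center keeps a list of linearly independent \emph{landmarks} in $B_c$, initially empty. Whenever it picks a landmark $p$, it sends the identifier of $p$ to all of $B_c$. Each $v\in B_c$ replies with $|vp|$, which it knows because $B_c$ is a clique. This gives $c$ the inner products
\[
\langle v,p\rangle=\tfrac12\bigl(|cv|^2+|cp|^2-|vp|^2\bigr)\qquad(v\in B_c).
\]
From these, $c$ computes the orthogonal projection of each $v$ onto the span of the landmarks, as a linear combination of them. The node $v$ lies in the span exactly when this projection has length $|cv|$. If some node lies outside the span, $c$ makes one such node the next landmark.

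This stops after at most $d$ landmarks, that is, after $2d$ rounds. Now $c$ has every node of $B_c$ as a linear combination of landmarks whose inner products it knows. So it knows all distances in $B_c$. It runs {\tt GREEDY} locally and sends each $v\in B_c$ its $O(1)$ neighbors in $H_c$.

Every message travels along an edge incident to the center that it serves. So an edge serves at most two centers, and all centers can work at the same time.
\end{proof}

\subsection{Distributed Processing of Long Edges}

\begin{theorem}\label{thm:long}
The links can be selected in $O(1)$ rounds.
\end{theorem}

\begin{proof}
A node $u\in C_a$ has neighbors in $O(1)$ other clusters. For each such cluster $C_b$, it reports to $a$ the identifiers of $b$ and of one neighbor in $C_b$. For every two adjacent clusters, the center with the smaller identifier picks one of the edges reported to it for that pair. It notifies the endpoint in its own cluster, which notifies the other endpoint. Each edge carries $O(1)$ identifiers.
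\end{proof}

Theorems \ref{thm:centers}--\ref{thm:long} compute $G'$ in $O(\log^* n)$ rounds, and Theorems \ref{thm:stretch}, \ref{thm:degree} and \ref{thm:weight} show that it has the three required properties. This proves Theorem \ref{thm:main}.

\section{Future work}

Lemmas \ref{lem:shorten} and \ref{lem:light} use the geometry of $\R^d$ only through Lemma \ref{lem:sparse}(ii). In a metric of doubling dimension $d$, that statement follows from \eqref{eq:two} with $\kappa=\eps^{-O(d)}$ for $\eps\le1/2$, so the same argument reproves the theorem of \cite{BLW}. For fixed $d$, our Euclidean constant is $O(\eps^{-2d-1}\log(1/\eps))$, against $O(\eps^{-d}\log(1/\eps))$ in \cite{LS}. We do not know whether trimming and exchanging can reach the sharper bound.

\end{document}
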